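\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill $\Box $\medskip}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{Hyperbolicity of complements of plane curves of any genus\thanks{\textit{Mathematics Subject Classification (2020)}: 32Q45, 14H50, 32H30. \textit{Key words}: Kobayashi hyperbolicity; Severi varieties; logarithmic vector fields.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the hyperbolicity of the complement of a generic plane curve to curves with arbitrary singularities. In any irreducible family of reduced plane curves of degree $d$ and geometric genus $g$ whose dimension is at least $2d+g+4$, the members of a dense Zariski open set have a hyperbolic and hyperbolically embedded complement. This bound is optimal for all $d\geq 4$ and all $g$. In particular, the logarithmic Kobayashi conjecture holds on every Severi variety of curves of degree at least $5$, for instance for rational quintics. We also treat curves with many cusps and obtain a second main theorem. The transcendental input is the recent work of Guo, Hou and Xie on entire curves in surfaces.
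\end{abstract}

\section{Introduction}

A complex manifold is called hyperbolic when its Kobayashi pseudodistance separates points. The logarithmic form of Kobayashi's conjecture (see \cite{Ko98}) reads as follows.

\begin{conjecture}\label{c1}
The complement of a generic hypersurface of degree at least $2n+1$ in $\PP^{n}$ is hyperbolic.
\end{conjecture}

This paper deals with $n=2$. We say \emph{generic} for the members of a dense Zariski open set, and \emph{very generic} for those of a countable intersection of such sets. For a very generic curve, hyperbolicity was obtained from degree $21$ on by Demailly and El Goul \cite{DEG}, from degree $15$ by El Goul \cite{EG}, and from degree $14$ by Rousseau \cite{Rou}, who also treated curves with two components. The bound was lowered to $12$ in \cite{HHMX} and to $11$ in \cite{CHLX}; see \cite{HWX} and \cite{XZ} for two components. Finally, Guo, Hou and Xie \cite{GHX1} proved the logarithmic Green--Griffiths--Lang conjecture for surfaces. They deduced that a generic union of smooth curves of total degree at least $5$ has a hyperbolically embedded complement. No smaller degree is possible.

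In these statements each component is generic among all curves of its degree. They say nothing about a smaller family, such as that of rational curves, which might lie entirely in the excluded set. Nor is it enough to deform a union of lines. Five generic lines $\ell_1\cdots\ell_5=0$ have a hyperbolically embedded complement, whereas the complement of $\ell_1\cdots\ell_5+t\ell^5=0$ contains an affine line for every $t\neq0$. The results that we know for singular components concern special classes, notably dual curves (\cite{GP}, \cite{DZ}). We show that a lower bound on the dimension of the family suffices, whatever the singularities.

The \emph{type} $\tau$ of a reduced curve is the list of the degrees $d_i$ and geometric genera $g_i$ of its components. Its degree is $d=\sum d_i$ and its \emph{genus} is $g=1+\sum(g_i-1)$. The curves of type $\tau$ form an irreducible constructible set $V_\tau$ of dimension $3d+g-1$, whose generic member is nodal (see \cite{Ha}). A \emph{family} is an irreducible locally closed set of reduced curves in the space $\PP^{N_d}$ of all curves of degree $d$.

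\begin{theorem}\label{t1}
Let $V$ be a family of plane curves of degree $d$ and genus $g$ such that
$$\dim V\geq 2d+g+4.$$
Then, for generic $C\in V$, the complement $\PP^2\setminus C$ is complete hyperbolic and hyperbolically embedded in $\PP^2$.
\end{theorem}

\begin{corollary}
The conclusion holds for a generic nodal curve of any type, as soon as $d\geq5$.
\end{corollary}

The bound of theorem \ref{t1} cannot be lowered for any type.

\begin{theorem}\label{t2}
Let $\tau$ be a type of degree $d\geq4$. The Zariski closure in $V_\tau$ of the set of curves whose complement is not hyperbolically embedded has codimension exactly $d-4$. In each component of that codimension, the generic curve meets some line in at most two points. The same is true with ``hyperbolic'' in place of ``hyperbolically embedded''.
\end{theorem}

For curves with nodes and ordinary cusps, theorem \ref{t1} allows $d-5$ cusps. One can go further.

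\begin{theorem}\label{t3}
Let $V$ be an irreducible component of the variety of curves of degree $d\geq5$ with given numbers of nodes and ordinary cusps, and no other singularity. For generic $C\in V$, let $\nu:\widetilde C\to\PP^2$ be the normalization and $R\subset\widetilde C$ the divisor of cusps. If
$$H^0(\widetilde C,\nu^*\OO(-2)\otimes\OO(R))=0,$$
then the conclusion of theorem \ref{t1} holds.
\end{theorem}

The hypothesis is satisfied when each component of degree $d_i$ has fewer than $2d_i$ cusps. By Pl\"ucker's formula for the number of flexes, it is automatic for $d\leq7$.

Theorem \ref{t1} also has a quantitative form. We write $T_h$ for the characteristic function of an entire curve $h$ with respect to $\OO(1)$, and $N_h^{(1)}$ for the counting function without multiplicities.

\begin{theorem}\label{t4}
Let $V$ be a family of curves of degree $d$ and genus $g$ with $\beta:=\dim V-2d-g-3\geq0$. For very generic $C\in V$, every nonconstant entire curve $h:\CC\to\PP^2$ not contained in $C$ satisfies
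$$\beta\,T_h(r)\leq N^{(1)}_h(r,C)+o(T_h(r))$$
outside a set of radii of finite measure. If $h$ is Zariski dense, $\beta$ can be replaced by $\beta+1$.
\end{theorem}

Zariski dense entire curves are handled by two theorems from the preprints \cite{GHX1} and \cite{GHX2}, stated in section 2. The work left to do concerns algebraic curves, and we use two tools for it.

The first is the method of vector fields on the total space of a family, due to Clemens \cite{Cle}, Ein \cite{Ein} and Voisin \cite{Voi}. For smooth boundary components, the resulting genus bounds are found in \cite{Xu}, \cite{Ch}, \cite{PR} and \cite{CRY}. The new point here is to compare the motions of the boundary and of a test curve on the fibre product of their normalizations. This gives a bound in which the singularities do not appear.

The second tool is a bound on the degree of the curves to be excluded. As in \cite{XZ} and \cite{GHX1}, it turns very generic into generic. In \cite{GHX1} such a bound is deduced from OpenAI's estimates on Witt jets \cite{OAI}. The idea of using Witt jets, with Demailly's averaging over the jet orders \cite{De}, belongs to \cite{OAI}, which we know through the accounts in \cite{GHX1} and \cite{GHX2}. Section 4 gives a complete proof of the form that we need, and we do not claim that statement as new.

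We prove nothing about conjecture \ref{c1} for $n\geq3$; see \cite{GHX3} for results on almost every hypersurface.

\section{Logarithmic surfaces}

Let $C\subset\PP^2$ be a reduced curve. We denote by $\pi:Y\to\PP^2$ a log resolution which is an isomorphism outside the singular points of $C$. Let $D$ be the reduced preimage of $C$ and $H$ the pull-back of a line. Then
\begin{equation}\label{eK}
K_Y+D\sim-3H+\sum_{E\subset D}a_EE,
\end{equation}
where $a_E-1$ is the order of the Jacobian of $\pi$ along $E$.

Let $\Gamma\subset\PP^2$ be an irreducible curve, and $f:\widetilde\Gamma\to\PP^2$ its normalization, of genus $\gamma$. Let $S$ be the set $f^{-1}(C)$ if $\Gamma\not\subset C$, and the set $f^{-1}(\mathrm{Sing}\,C)$ otherwise. We put
$$\lambda(\Gamma)=2\gamma-2+\#S,$$
and call $\Gamma$ \emph{special} if $\lambda(\Gamma)\leq0$. A special curve not contained in $C$ is rational, because $S$ is not empty.

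\begin{theorem}\label{tghx}
Let $Y$ be a smooth connected projective surface and $D$ a simple normal crossing divisor.

\emph{(a) \cite[Theorem 1.2]{GHX1}} If $K_Y+D$ is big, every nonconstant entire curve in $Y\setminus D$ lies in an algebraic curve whose normalization has genus $\gamma$ and $s$ points over $D$, with $2\gamma-2+s\leq0$.

\emph{(b) \cite[Theorem 1.1]{GHX2}} If $h:\CC\to Y$ is Zariski dense and $L$ is ample, then $T_{h,K_Y+D}(r)\leq N_h^{(1)}(r,D)+o(T_{h,L}(r))$ outside a set of radii of finite measure.
\end{theorem}

The passage to hyperbolic embedding is classical (see \cite{GP}, \cite{Za}). We recall it because the boundary is singular.

\begin{proposition}\label{pemb}
If $K_Y+D$ is big and there is no special curve, then $\PP^2\setminus C$ is complete hyperbolic and hyperbolically embedded in $\PP^2$.
\end{proposition}

\begin{proof}
Suppose that the embedding is not hyperbolic. Brody's lemma gives discs $h_n$ in $\PP^2\setminus C$ converging locally uniformly to a nonconstant map $h:\CC\to\PP^2$. By Hurwitz's theorem $h$ avoids $C$ or lies in $C$, and the first case is excluded by theorem \ref{tghx}(a). The components of $C\setminus\mathrm{Sing}\,C$ are hyperbolic, so we may assume that $o=h(0)$ is a singular point.

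Choose a Milnor ball $\mathbb B$ at $o$, a local equation $\varphi$ of $C$, and a small disc $\Delta$ centred at $0$. The loop $h(\partial\Delta)$ turns $a\geq1$ times around $o$ in one branch of $C$. Let $K$ be a compact annulus in the punctured branch, containing this loop in its interior and reaching $\partial\mathbb B$. The submersion $\varphi$ identifies a thin tube around $K$ with $K\times\{|\varphi|<\varepsilon\}$. For large $n$ the loop $h_n(\partial\Delta)$ lies in this tube, and $\varphi$ has winding number zero on it. It is therefore freely homotopic in $\mathbb B\setminus C$ to $a$ times a boundary circle of the Milnor fibre.

The Milnor fibre is connected and is not a disc, so this loop is not contractible in it. By the fibration theorem \cite{Mi}, it is not contractible in $\mathbb B\setminus C$ either. But it bounds the disc $h_n(\Delta)$, a contradiction. Finally, a hyperbolically embedded complement of a Cartier divisor is complete hyperbolic \cite[\S3.3]{Ko98}.
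\end{proof}

\section{Logarithmic vector fields}

\subsection{Arbitrary singularities}

Let $V$ be a family of curves of degree $d$ and genus $g$. Put
$$\beta=\dim V-2d-g-3,\qquad c=3d+g-1-\dim V=d-4-\beta .$$
For $C\in V$ with normalization $\nu:\widetilde C\to\PP^2$, consider
$$\mathcal F=\nu_*\omega_{\widetilde C}\otimes\textstyle\bigwedge^2T_{\PP^2},\qquad A=H^0(\PP^2,\mathcal F),\qquad M=\ker(A\otimes\OO_{\PP^2}\to\mathcal F).$$
By Riemann--Roch, $\dim A=3d+g-1$. The normal displacement of $C$ under a vector field is given by
$$\rho:T_{\PP^2}\to\mathcal F,\qquad \xi\mapsto\xi\wedge d\nu .$$

\begin{lemma}\label{lgen}
The sheaf $\mathcal F$ is generated by $A$, and $M$ is a quotient of a direct sum of copies of $\Omega^1_{\PP^2}(1)$. In particular $M(1)$ is globally generated.
\end{lemma}

\begin{proof}
The graph of $\nu$ in $\PP^2\times\widetilde C$ is the zero scheme of a regular section of $T_{\PP^2}(-1)\boxtimes\nu^*\OO(1)$. Tensor its Koszul resolution by $\omega_{\widetilde C}(3)$ and push forward to $\PP^2$. Since $H^1(\omega_{\widetilde C}(j))=0$ for $j\geq1$, we get an exact sequence
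$$H^0(\omega_{\widetilde C}(2))\otimes\Omega^1_{\PP^2}(1)\to A\otimes\OO_{\PP^2}\to\mathcal F\to0 .$$
The last assertion holds because $\Omega^1_{\PP^2}(2)$ is globally generated.
\end{proof}

The next lemma is all that we need to know about the singularities.

\begin{lemma}\label{lloc}
Let $\phi=(\phi_1,\phi_2)$ be holomorphic in $(t,u,b)$ near the origin of $\CC\times\CC\times\CC^m$, with zero set $\{t=u=0\}$. If $\theta$ is a holomorphic vector field tangent to $\{t=0\}$, then
$$\det(\theta\phi,\partial_u\phi)\in(\phi_1,\phi_2).$$
\end{lemma}

\begin{proof}
Let $\mu=\bar\partial(1/\phi_1)\wedge\bar\partial(1/\phi_2)$ be the residue current. By the Poincar\'e--Lelong formula of \cite{CoH}, $\mu\wedge d\phi_1\wedge d\phi_2$ is a constant multiple of the current of integration on $\{t=u=0\}$. The contraction of the latter with $\theta$ and $\partial_u$ is zero, because $\theta(t)$ vanishes on its support. Hence $\det(\theta\phi,\partial_u\phi)\,\mu=0$. The annihilator of $\mu$ is $(\phi_1,\phi_2)$ by the duality theorem (\cite{DS}, \cite{Pa}).
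\end{proof}

\begin{proposition}\label{pineq}
Fix $e\geq1$. For generic $C\in V$, every irreducible curve $\Gamma$ of degree $e$ satisfies
$$\lambda(\Gamma)\geq\beta e .$$
The inequality is strict if $\Gamma$ is a component of $C$, or if $\Gamma$ is rational and $e\geq2$.
\end{proposition}

\begin{proof}
The pairs $(C,\Gamma)$ violating the statement form a constructible set. Suppose that a smooth irreducible subvariety $B$ of it dominates $V$. After shrinking $B$, the normalizations form smooth families $\nu_b:\widetilde C_b\to\PP^2$ and $f_b:\widetilde\Gamma_b\to\PP^2$. We may assume that the finite sets $S_b$ and $\nu_b^{-1}(f_b(S_b))$ form \'etale covers of $B$, and that $\Gamma_b\subset C_b$ holds for all $b$ or for none. Replace $B$ by $PGL_3\times B$, fix a generic point $b$, and drop it from the notation.

The sheaf
$$N=f^*T_{\PP^2}/T_{\widetilde\Gamma}(-S)$$
has rank one and degree $3e+\lambda(\Gamma)$. Here and below, degrees include the length of the torsion. Let $w\in T_bB$. Differentiating $f$ along local lifts of $w$ tangent to $\bigcup S_b$ gives a section $\xi_w\in H^0(N)$. Differentiating $\nu$ gives $\eta_w=\partial_w\nu\wedge d\nu\in A$. If $\eta_w=0$, the derivative of the equation of $C$ vanishes on $C$, so $w$ is killed by the differential of $B\to\PP^{N_d}$. Thus $w\mapsto\eta_w$ has rank at least $\dim V$, and in particular $c\geq0$.

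Put $\mathcal Q=f^*\mathcal F$. We claim that $\deg\mathcal Q=de$, that $\rho$ induces a map $N\to\mathcal Q$, and that
\begin{equation}\label{erel}
\rho(\xi_w)=\eta_w\quad\text{in }\mathcal Q .
\end{equation}
The sheaf $\mathcal Q$ is the direct image of the restriction of $\omega_{\widetilde C}(3)$ to the scheme $Z=\widetilde\Gamma\times_{\PP^2}\widetilde C$. In local coordinates, $Z$ is defined by $\phi=f_b(t)-\nu_b(u)$. Near a point of $S$ we choose $t$ so that $S_b=\{t=0\}$. Then
$$\rho(t\partial_tf)=-\det(t\partial_t\phi,\partial_u\phi)\,du,\qquad
\rho(\partial_wf)-\eta_w=-\det(\partial_w\phi,\partial_u\phi)\,du .$$
If $\Gamma\not\subset C$, then $Z$ is finite of length $de$, and the claim follows from lemma \ref{lloc}.

If $\Gamma\subset C$, then $Z$ contains the diagonal $\Delta\simeq\widetilde\Gamma$. The same argument applies away from $\Delta$. Near $\Delta$, use the same coordinate on both factors and write $\phi=(t-u)\psi$. For any vector field $\theta$,
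$$\det(\theta\phi,\partial_u\phi)\equiv(t-u)^2\det(\theta\psi,\partial_u\psi)\quad\mathrm{mod}\ (\phi_1,\phi_2).$$
This gives the required relations where $\psi\neq0$. The zeros of $\psi$ are isolated in each fibre and lie over $S$, and there we apply lemma \ref{lloc} to $\psi$. To compute the degree, note that $Z$ is the zero scheme of a section of $\mathcal V=f^*T_{\PP^2}(-1)\boxtimes\nu^*\OO(1)$. The scheme residual to $\Delta$ therefore has length $c_2(\mathcal V(-\Delta))=de-3e+2-2\gamma$. Adding the degree $2\gamma-2+3e$ of $\omega_{\widetilde C}(3)$ on $\Delta$, we find $\deg\mathcal Q=de$. The claim is proved.

Now consider the kernel $\mathcal K$ of the surjection
$$N\oplus(A\otimes\OO_{\widetilde\Gamma})\to\mathcal Q,\qquad(\xi,\eta)\mapsto\rho(\xi)-\eta .$$
Its degree is $\lambda(\Gamma)-(d-3)e$. By (\ref{erel}), the pairs $(\xi_w,\eta_w)$ are global sections of $\mathcal K$. They generate a subsheaf $\mathcal K_0$ of nonnegative degree and of rank at least $\dim V$. Hence $\mathcal K/\mathcal K_0$ has rank $r\leq c+1$, and $r\leq c$ if $\Gamma\subset C$.

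The image of $f^*M$ in $\mathcal K$ is the kernel of $\mathcal K\to N$. Moreover $\mathcal K_0\to N$ is generically onto, thanks to the factor $PGL_3$. So $f^*M\to\mathcal K/\mathcal K_0$ is generically onto. By lemma \ref{lgen} there is an injection $f^*\OO(-1)^{\oplus r}\to\mathcal K/\mathcal K_0$, and
$$\lambda(\Gamma)-(d-3)e\geq\deg(\mathcal K/\mathcal K_0)\geq-re .$$
This gives $\lambda(\Gamma)\geq\beta e$, and $\lambda(\Gamma)\geq(\beta+1)e$ if $\Gamma\subset C$.

If $\Gamma$ is rational and not a line, $f^*\Omega^1_{\PP^2}(1)$ has degree $-e$ and no nonzero section, by the Euler sequence. Both of its summands then have degree at least $1-e$, so $-re$ can be replaced by $-r(e-1)$. The inequality is again strict. In every case we contradict the choice of $B$.
\end{proof}

\begin{proposition}\label{pbig}
For generic $C\in V$, the divisor $K_Y+D-(\beta+1)H$ is linearly equivalent to an effective divisor. In particular $K_Y+D$ is big if $\beta\geq0$.
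\end{proposition}

\begin{proof}
The assertion does not depend on the resolution. We work over a smooth open set $B\subset V$ on which normalizations and log resolutions exist in families. The $\eta_w$ form a subspace $A_0\subset A$ of codimension $c'\leq c$. By lemma \ref{lgen}, the torsion sheaf $\mathcal F/A_0\OO$ is the cokernel of a matrix of linear forms with $c'$ rows. Let $P$ be a nonzero maximal minor; it has degree $c'$.

Let $E$ be an exceptional curve of $\pi$. At a generic point of $E$, take coordinates $(t,y,b)$ on the total space of the resolutions, with boundary $\{t=0\}$. The projection to $\PP^2$ is a family of arcs $f(t)$ with parameters $(y,b)$, meeting $C_b$ only at $t=0$. As above, lemma \ref{lloc} gives
$$\rho(t\partial_tf)=\rho(\partial_yf)=0,\qquad\eta_w=\rho(\partial_wf)\qquad\text{in }f^*\mathcal F .$$
Since $\det(t\partial_tf,\partial_yf)$ has order $a_E$, the submodule of $f^*\mathcal F$ generated by $A_0$ has length at most $a_E$. The length of $f^*\mathcal F$ is $\ord_EC$. Therefore
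$$\ord_EP\geq\mathrm{length}\,f^*(\mathcal F/A_0\OO)\geq\ord_EC-a_E .$$
For the other components of $D$ the right-hand side is zero. By (\ref{eK}), $P$ defines a section of $K_Y+D-(d-3-c')H$, and $d-3-c'\geq\beta+1$.
\end{proof}

\subsection{Nodes and cusps}

\begin{proposition}\label{pcusp}
Let $V$ be as in theorem \ref{t3}, and fix $e\geq1$. For generic $C\in V$, the divisor $K_Y+D$ is big and there is no special curve of degree $e$.
\end{proposition}

\begin{proof}
Let $Y$ be obtained by blowing up each node once and each cusp three times. Then $a_E\geq\frac56\ord_EC$ for all $E$, so $K_Y+D$ is big by (\ref{eK}). A component of degree $d_i$ with $k_i$ cusps has $\lambda=d_i(d-3)-k_i$. This is positive because $k_i\leq\frac12(d_i-1)(d_i-2)$.

For $\Gamma\not\subset C$ we repeat the proof of proposition \ref{pineq}, replacing $\mathcal F$ by
$$\mathcal F'=\mathrm{im}\,\rho=\nu_*\omega_{\widetilde C}(-R)\otimes\OO(3).$$
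By hypothesis $H^1(\mathcal F'(-1))=0$. Thus $\mathcal F'$ is $0$-regular, it is generated by $A'=H^0(\mathcal F')$, and the kernel $M'$ of the evaluation is $1$-regular. In particular $M'(1)$ is globally generated. A node imposes at most one condition and a cusp at most two, so
$$\dim V\geq3d+g-1-\deg R=\dim A'.$$
Vector fields tangent to $C$ lift to logarithmic vector fields on $Y$. Hence
$$\mathcal Q'=f^*T_{\PP^2}/f^*T_Y(-\log D)$$
is a quotient of $f^*\mathcal F'$. Its length is $\sum a_E\deg f^*E\geq\frac56de$.

After shrinking $B$, the maps $f_b$ lift to a logarithmic morphism into the family of resolutions. So $N$ maps onto $\mathcal Q'$. The family $(\PP^2,C_b)$ is analytically trivial near each point of $\PP^2$. For $w\in T_bB$ there is thus a local vector field $(\zeta,w)$ tangent to the universal curve, and it lifts to a logarithmic field on the family of resolutions. It follows that $\eta_w=\rho(\zeta)$ and $\partial_wf-\zeta\in f^*T_Y(-\log D)$. Hence $\eta_w\in A'$, and (\ref{erel}) holds in $\mathcal Q'$.

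Form $\mathcal K$ and $\mathcal K_0$ with $A'$ and $\mathcal Q'$. The quotient has rank at most one and is generically generated by $f^*M'$. We obtain $\lambda(\Gamma)\geq(\frac56d-4)e>0$.
\end{proof}

\section{Logarithmic Witt jet differentials}

This section is devoted to the following bound.

\begin{proposition}\label{pbound}
Let $V$ be a family such that $K_Y+D$ is big for generic $C\in V$. There is an integer $e_0$ such that, for generic $C\in V$, all special curves have degree at most $e_0$.
\end{proposition}

We construct a negatively twisted function on a space of Witt jets and show that it vanishes to high order along a lift of each special curve. A zero estimate then bounds the degree.

\subsection{Reduction modulo $p$}

Over an algebraic closure of the function field of $V$, choose the following data.
\begin{itemize}
\item A log resolution $(Y,D)$, and a smooth blow-up $Y'\to Y$ on which the pull-back of $\Omega=\Omega^1_Y(\log D)$ is an extension of two line bundles $L_1$, $L_2$.
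\item An integer $q>0$ and effective divisors in $|q(K_Y+D)-2H|$, $|qH-L_1|$ and $|qH-L_2|$. Adding to the first one the pull-back of the line at infinity, we get an effective divisor $\Lambda\sim q(K_Y+D)-H$.
\item A finite cover of $Y$ by affine charts with \'etale coordinates $x_1,x_2$ such that $D=\{x_1x_2=0\}$; a coordinate may be a unit. We write each $x_i$ as a quotient of polynomials in the affine coordinates $X_1,X_2$ of the plane.
\end{itemize}
Locally on the overlap of two charts we have
\begin{equation}\label{echart}
x_i'=\varepsilon_i\,x_1^{n_{i1}}x_2^{n_{i2}},
\end{equation}
with $\varepsilon_i$ a unit and $n_{i1},n_{i2}\in\{0,1\}$. Let $\Xi$ be a plane curve containing $C$, the three coordinate lines, and the images of the chosen divisors.

These data are defined over a finitely generated ring $R_0$. After inverting an element of $R_0$, they keep their properties in every geometric fibre. The members of a dense open subset of $V$ are obtained from homomorphisms $R_0\to\CC$. We call a constant \emph{uniform} if it depends only on these data.

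Take such a member, and a special curve $\Gamma\not\subset\Xi$ of degree $e$. Its normalization lifts to $f:\PP^1\to Y'$, with $f^{-1}(D)\subset\{0,\infty\}$. This map is defined over a finitely generated $R_0$-subalgebra of $\CC$. Inverting an element, we may assume that this ring is smooth over $\mathbb Z$ and that the inclusion $f^{-1}(D)\subset\{0,\infty\}$ holds over it. We may also assume that, in every geometric fibre, $f$ is birational onto a plane curve of degree $e$ not contained in $\Xi$.

For every large prime $p$, this ring maps to the Witt ring $W(\FF)$ of $\FF=\overline{\FF}_p$. We work over $W(\FF)$ from now on, and denote reduction modulo $p$ by a bar.

\subsection{Existence of sections}

For an $\FF$-algebra $R$, let $W_k(R)$ be the ring of Witt vectors
$$a=(a_0,\dots,a_k)=\sum_j\mathsf V^j[a_j]$$
of length $k+1$. Give $a_j$ and $b_j$ the \emph{weight} $p^j$. The $j$-th component of $a+b$ is isobaric of weight $p^j$, and that of $ab$ is isobaric of weight $p^j$ in each factor. Moreover
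\begin{equation}\label{ewitt}
\mathsf V^i[x]\cdot\mathsf V^j[y]=\mathsf V^{i+j}[x^{p^j}y^{p^i}].
\end{equation}
In particular, the $(k+1)$-th power of the kernel of $W_k(R)\to R$ is zero.

The Witt jets of $U=Y\setminus D$ form the smooth irreducible $\FF$-variety $J$ whose $R$-points are $U(W_k(R))$ (see \cite{Gr}). In a chart, a jet is given by its base point and by the variables $v_{ij}$ defined by
$$x_i=[\bar x_i]\,v_i,\qquad v_i=(1,v_{i1},\dots,v_{ik}),\qquad i=1,2 .$$
We give $v_{ij}$ the \emph{degree} $jp^j$.

\begin{lemma}
The polynomials of degree at most $m$ in the $v_{ij}$, with coefficients regular on the chart, form a vector bundle $\mathcal E_m$ on $\overline Y$. Its pull-back to $\overline{Y'}$ has a filtration whose quotients are the line bundles
$$r_1L_1+r_2L_2,\qquad r_i=\sum_{j=1}^kp^j\alpha_{ij},$$
for $\alpha\in\mathbb N^{2k}$ with $\sum jp^j\alpha_{ij}\leq m$.
\end{lemma}

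\begin{proof}
Apply Taylor's formula to (\ref{echart}) at the point with coordinates $[\bar x_i]$. It shows that $v'_i$ is a polynomial in $v_1-1$, $v_2-1$ with coefficients in $W_k(\OO_{\overline Y})$. The linear coefficients reduce to the transition matrix $(g_{ii'})$ of $\Omega$.

The Witt vectors whose $j$-th component has degree at most $jp^j$ for all $j$ form a ring, by the isobaric property of addition and by (\ref{ewitt}). So $v'_{ij}$ has degree at most $jp^j$. Using (\ref{ewitt}) again,
$$v'_{ij}=\sum_{i'}g_{ii'}^{p^j}v_{i'j}+(\text{a polynomial in the }v_{i'j'},\ j'<j).$$
Thus $\mathcal E_m$ is well defined. Order the monomials lexicographically by their degrees in the variables of level $k,k-1,\dots,1$. The graded pieces are the bundles $\bigotimes_j\mathrm{Sym}^{\alpha_j}(\mathrm{Fr}^{j*}\Omega)$ with $\sum jp^j\alpha_j\leq m$, where $\mathrm{Fr}$ is the absolute Frobenius. On $\overline{Y'}$ we refine this filtration by means of $L_1$ and $L_2$.
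\end{proof}

\begin{lemma}\label{lex}
Put $h_k=1+\frac12+\dots+\frac1k$ and $m=(2k+1)ql/h_k$. There is a uniform $k$ such that, for every $p$ and every large integer $l$, the bundle $\mathcal E_m(-l\Lambda)$ has a nonzero section $P$.
\end{lemma}

\begin{proof}
We compute on $\overline{Y'}$. For a line bundle $L$, Serre duality and push-forward to the plane give
$$h^2(L)\leq h^0(\PP^2,\OO(-3-L\cdot H))\leq\tfrac12\min(L\cdot H,0)^2 .$$
Put $\Phi(L)=L^2-\min(L\cdot H,0)^2$. By Riemann--Roch,
$$h^0(\mathcal E_m(-l\Lambda))\geq\sum_L\big(\chi(L)-h^2(L)\big)\geq\sum_L\big(\tfrac12\Phi(L)-O(l)\big),$$
where $L$ runs over the quotients of the filtration. With $y_{ij}=jp^j\alpha_{ij}/m$, their classes are
$$L\equiv l\Big(H+q\sum_i(\tau_i-1)L_i\Big),\qquad\tau_i=\frac{2k+1}{h_k}\sum_j\frac{y_{ij}}j .$$
As $l\to\infty$, the points $y$ become equidistributed in the simplex $\{y\geq0,\ \sum y_{ij}\leq1\}$. For the uniform measure, each coordinate has mean $(2k+1)^{-1}$ and variance at most $(2k+1)^{-2}$, and the covariances are negative. So $\tau_i$ has mean $1$ and variance at most $2/h_k^2$.

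The limit of the average of $\Phi(L)/l^2$ does not depend on $p$. Since $\Phi$ is continuous with quadratic growth, this limit tends to $\Phi(H)=1$ as $k\to\infty$. We choose $k$ for which it is positive.
\end{proof}

We fix this $k$. The Witt jets of the affine plane form the commutative group $G=W_k\times W_k$, with coordinates $X_{ij}$ of weight $p^j$, for $i=1,2$ and $0\leq j\leq k$. We view $P$ as a rational function on $G$.

\begin{lemma}\label{ldeg}
There is a nonzero $\Theta\in\FF[X_{10},X_{20}]$ such that $Q=\Theta P$ is a polynomial of weight at most $c_1l$, where $c_1$ is uniform.
\end{lemma}

\begin{proof}
Let $x_i=a/b$ be the chosen expression of a coordinate. Evaluating $a$ and $b$ on the Witt vectors $X_1$, $X_2$, and inverting $b$ by a geometric series, we get
$$[\bar a\bar b^k]\,v_i=a\sum_{n=0}^k[\bar b]^{k-n}([\bar b]-b)^n .$$
Hence $(\bar a\bar b^k)^{p^j}v_{ij}$ is a polynomial of weight at most $p^j(\deg a+k\deg b)$.

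Regard $v_{ij}$ as a polynomial in the $X_{i'j'}$ with $j'\geq1$. Its weight is at most a uniform multiple of $p^j$. Its coefficients are rational functions on $\PP^2$ with poles bounded by $p^j\Xi'$, for an effective divisor $\Xi'$ of uniformly bounded degree, the same for all charts. The generic point of every plane curve lies in some chart, where $P$ has regular coefficients and degree at most $m$ in the $v_{ij}$. So the coefficients of $P$ have poles bounded by $m\Xi'$, and its weight in the remaining variables is at most a uniform multiple of $m$. It remains to clear the denominators.
\end{proof}

\subsection{Vanishing along a special curve}

The \emph{index} of a function $Q$ at $z\in G$ is the lowest weight occurring in the expansion of $Q(z+u)$. Here the sum is that of Witt vectors, and $u_{ij}$ has weight $p^j$. Let $Z\subset G$ be the closure of the curve $t\mapsto z(t)=f([t])$. Its projection to the plane is dense in $\overline\Gamma$.

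\begin{lemma}\label{lind}
The index of $Q$ along $Z$ is at least $l/q$.
\end{lemma}

\begin{proof}
In a chart, consider the jet with coordinates $x_i=x_i(z(t))(1+u_i)$, where the components of $u_i=(u_{i0},\dots,u_{ik})$ are formal variables. Away from $0$ and $\infty$, the Witt vector $x_i(z(t))$ is a unit. Near these two points, it is a unit times a power of $[t]$ or $[t^{-1}]$. In all cases the $v_{ij}$ are power series in $u$ whose coefficients are regular in $t$. So $P$ becomes a power series in $u$ with coefficients in $\bar f^*\OO(-l\Lambda)$. It is nonzero, because for generic $t$ the $u_{ij}$ are formal coordinates on $J$.

By (\ref{echart}), a change of chart has the form $u'_i=\sum_{|\alpha|\geq1}c_{i\alpha}u_1^{\alpha_1}u_2^{\alpha_2}$ with $c_{i\alpha}\in W_k(\OO_{\PP^1})$. The $j$-th component of $c_{i\alpha}u_1^{\alpha_1}u_2^{\alpha_2}$ has weight $|\alpha|p^j$. Hence, modulo terms of weight greater than $p^j$,
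$$u'_{ij}=\sum_{i'}g_{ii'}^{p^j}u_{i'j}+(\text{a polynomial of weight }p^j\text{ in the }u_{i'j'},\ j'<j).$$
The lowest weight $s$ occurring in the expansion of $P$ is therefore independent of the chart. The terms of weight $s$ form a nonzero section of a vector bundle on $\PP^1_\FF$. As before, this bundle is filtered by line bundles $\bar f^*(r_1L_1+r_2L_2-l\Lambda)$, with $r_i\geq0$ and $r_1+r_2=s$. One of them has nonnegative degree.

Since $\overline\Gamma\not\subset\overline\Xi$, we have $\deg\bar f^*L_i\leq qe$ and $\deg\bar f^*\Lambda\geq e$. It follows that $sq\geq l$. Using the chart $(X_1,X_2)$ at a generic point of $\overline\Gamma$, we see that $s$ is the index of $P$ at $z(t)$. Multiplication by $\Theta$ does not lower the index.
\end{proof}

\subsection{A zero estimate}

The argument below is modelled on the zero estimate of Philippon \cite{Ph} and on the product theorem of Faltings \cite{Fa}.

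\begin{lemma}\label{lzero}
Let $0<\varepsilon<1$, $n=2k+2$ and $c_2=n!\,((n+1)/\varepsilon)^n$, and assume $p>c_2$. Let $Q\neq0$ be a polynomial on $G$ of weight at most $\mu$, with $\mu>0$. Suppose that $Q$ has index at least $\varepsilon\mu$ along an irreducible curve $Z$ which dominates a plane curve $\overline\Gamma$. Then $\deg\overline\Gamma\leq2c_2$.
\end{lemma}

\begin{proof}
Write $Q(z+u)=\sum D_\alpha Q(z)u^\alpha$, and let $\|\alpha\|$ be the weight of $u^\alpha$. Witt addition is isobaric and associative. So $D_\alpha Q$ has weight at most $\mu$, and $D_{\alpha'}D_\alpha$ is a linear combination of the $D_{\alpha''}$ with $\|\alpha''\|=\|\alpha\|+\|\alpha'\|$. Let $I_s$ be the ideal generated by the $D_\alpha Q$ with $\|\alpha\|\leq s$, and let $Z_s$ be its zero set. For $\sigma=\varepsilon\mu/(n+1)$ we have
$$G\supsetneq Z_0\supset Z_\sigma\supset\dots\supset Z_{n\sigma}\supset Z .$$
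By dimension, some $Z_s$ has a component $T\supset Z$ which is contained in $Z_{s+\sigma}$. Every element of $I_s$ then has index greater than $\sigma$ along $T$. Let $r$ be the codimension of $T$, and $\ell$ the length of $\OO_G/I_s$ at its generic point. For a set $\Sigma$ of indices $(i,j)$, put $w(\Sigma)=\prod_{(i,j)\in\Sigma}p^j$.

\emph{Lower bound for $\ell$.} Let $\partial_{ij}$ be the invariant vector field equal to $\partial/\partial u_{ij}$ at the origin, and let $z$ be a generic closed point of $T$. Extract from the $\partial_{ij}$ a basis of $T_zG/T_zT$, going through the levels $j$ in increasing order. Call $\Sigma$ the set of indices obtained. The slice $z+\{u_{ij}=0\text{ for }(i,j)\notin\Sigma\}$ is transverse to $T$. As $\OO_G/I_s$ is Cohen--Macaulay at $z$, its restriction to the slice has length $\ell$ there. The monomials of weight at most $\sigma$ are linearly independent in this restriction. Therefore
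\begin{equation}\label{elow}
\ell\geq\frac{\sigma^r}{r!\,w(\Sigma)} .
\end{equation}

\emph{Upper bound for $\ell$.} Extract from the $X_{ij}$ a transcendence basis of $\FF(T)$, again by increasing level. Let $\Sigma'$ index the $r$ remaining coordinates, and let $\delta$ be the degree of $\FF(T)$ over the field generated by the basis. Over that field, $T$ is an isolated point of degree $\ell\delta$ of the scheme defined by $I_s$. Substitute $X_{ij}=y_{ij}^{p^j}$ for $(i,j)\in\Sigma'$. This is a finite flat map of degree $w(\Sigma')$, after which the generators have degree at most $\mu$. B\'ezout's inequality gives
\begin{equation}\label{eup}
\ell\,\delta\,w(\Sigma')\leq\mu^r .
\end{equation}

\emph{Comparison.} Let $r_j$ and $r'_j$ be the numbers of elements of level at most $j$ in $\Sigma$ and $\Sigma'$. Then $r'_j$ is the codimension of the image of $T$ in $W_j\times W_j$. The fields of level at most $j$ project to a frame of this group, so $r_j\geq r'_j$. From (\ref{elow}) and (\ref{eup}),
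\begin{equation}\label{edelta}
1\leq\delta\leq c_2\,\frac{w(\Sigma)}{w(\Sigma')}=c_2\,p^{-\sum_j(r_j-r'_j)}\leq c_2\,p^{r'_0-r_0}.
\end{equation}

We claim that $r_0\geq1$. For Witt vectors of length two, $\partial_0=\partial/\partial x_0-x_0^{p-1}\partial/\partial x_1$, whence $\partial_0^p=\partial_1$. Applying this to the subquotients of length two of $W_k$, we see that $\partial_{ij}^p=\partial_{i,j+1}$ modulo invariant fields of higher level. If $r_0=0$, the fields $\partial_{10}$ and $\partial_{20}$ preserve the ideal of $T$, and so do their iterated $p$-th powers. These span the tangent bundle of $G$, which contradicts $T\neq G$.

Since $p>c_2$, (\ref{edelta}) now gives $r'_0\geq1$. So the projection of $T$ to the plane is dense in $\overline\Gamma$. Any coordinate $X_{i0}$ which is not constant on $\overline\Gamma$ may be taken as the first element of the transcendence basis. Then $[\FF(\overline\Gamma):\FF(X_{i0})]\leq\delta\leq c_2$. Both partial degrees of the equation of $\overline\Gamma$ are thus at most $c_2$.
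\end{proof}

\begin{proof}[Proof of proposition \ref{pbound}]
Curves contained in $\Xi$ have bounded degree. For any other special curve $\Gamma$, lemmas \ref{lex}, \ref{ldeg} and \ref{lind} allow us to apply lemma \ref{lzero} with $\mu=c_1l$ and $\varepsilon=1/(qc_1)$, where we may assume $c_1>1$. The constant $c_2$ is then uniform, and we are free to choose $p>c_2$. Hence $\deg\Gamma=\deg\overline\Gamma\leq2c_2$.
\end{proof}

\section{Proof of theorems \ref{t1} and \ref{t3}}

In theorem \ref{t1} we have $\beta\geq1$. By proposition \ref{pbig}, $K_Y+D$ is big for generic $C\in V$. By proposition \ref{pbound}, the special curves have degree at most $e_0$ over a dense open subset of $V$. Intersect it with the open sets given by proposition \ref{pineq} for $e=1,\dots,e_0$. The members of the intersection have no special curve, and proposition \ref{pemb} applies to them.

Theorem \ref{t3} follows in the same way, with proposition \ref{pcusp} in place of propositions \ref{pineq} and \ref{pbig}.

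\section{Proof of theorem \ref{t2}}

By theorem \ref{t1}, every component of the closure in question has dimension at most $2d+g+3$, that is, codimension at least $d-4$ in $V_\tau$.

Suppose that equality holds, and let $V$ be a dense family in the component. Then $\beta=0$, so propositions \ref{pbig} and \ref{pbound} still apply. By the strict inequalities in proposition \ref{pineq}, the special curves of a generic $C\in V$ can only be lines not contained in $C$. By proposition \ref{pemb}, such a line exists for a dense set of members of $V$. This condition is constructible, so it holds generically.

It remains to construct a set of dimension $2d+g+3$ of curves of type $\tau$ meeting some line in exactly two points. Their complements contain $\CC^*$ and are not hyperbolic. We use curves with prescribed contact along a line, as in \cite{CaH}.

Let $\ell$ be the line at infinity and $T_a$ the Chebyshev polynomial of degree $a$. The curve $T_a(x)=T_{a-1}(y)$ meets $\ell$ at a single smooth point, so it is irreducible. Its singularities are $\binom{a-1}2$ nodes, which impose independent conditions on forms of degree $a-1$. By adding multiples of the equation of $\ell$, we can therefore keep or smooth each node at will. This remains true after any small change of the divisor cut out on $\ell$.

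Let $0\leq\gamma\leq\binom{a-1}2$, and let $o,o'$ be distinct points of $\ell$. After a projective transformation, we obtain a family of irreducible nodal curves of degree $a$ and genus $\gamma$, smooth along $\ell$, of dimension
$$\binom{a+1}2-\binom{a-1}2+\gamma=2a+\gamma-1 .$$
The divisor cut out on $\ell$ can be prescribed to be $ao$, $ao'$ or $(a-1)o+o'$.

If $\tau$ has one component, prescribe $(d-1)o+o'$. If it has $r\geq2$ components, prescribe $d_io$ for $\lceil r/2\rceil$ of them and $d_io'$ for the others. Move each of the families by a generic translation of $\PP^2\setminus\ell$. The generic union is then a reduced curve of type $\tau$ meeting $\ell$ exactly at $o$ and $o'$, with only nodes outside $\ell$. Its multiplicities are at most $\max(2,\lceil d/2\rceil)\leq d-2$. These unions depend on $\sum(2d_i+g_i-1)=2d+g-1$ parameters. Letting $o$ and $o'$ vary in $\PP^2$, we get a set of triples $(C,o,o')$ of dimension $2d+g+3$.

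Each $C$ comes from finitely many triples. Indeed, consider an irreducible one-parameter family of lines. If it is a pencil, its generic member meets $C$ in at least three points, by the bound on the multiplicities. Otherwise its generic member avoids the singular points and is at worst simply tangent at one point, so it meets $C$ in at least $d-1\geq3$ points. This finishes the proof.

\section{Proof of theorem \ref{t4}}

Choose $C$ satisfying proposition \ref{pbig}, and proposition \ref{pineq} for all $e$. If $h$ is Zariski dense, lift it to $Y$. The first main theorem and proposition \ref{pbig} give
$$(\beta+1)T_h(r)\leq T_{h,K_Y+D}(r)+O(1).$$
Since $H$ is big, $T_{h,L}=O(T_h)$ for any ample $L$, and we conclude by theorem \ref{tghx}(b).

Otherwise $h=f\circ\widetilde h$, where $f:\widetilde\Gamma\to\PP^2$ is the normalization of a curve $\Gamma\not\subset C$ of some degree $e$. Let $T_{\widetilde h}$ be the characteristic function with respect to a line bundle of degree one, so that $T_h=eT_{\widetilde h}+O(1)$. Nevanlinna's second main theorem on $\widetilde\Gamma$ gives
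$$\lambda(\Gamma)\,T_{\widetilde h}(r)\leq N^{(1)}_h(r,C)+o(T_{\widetilde h}(r))$$
outside a set of finite measure. Since $\lambda(\Gamma)\geq\beta e$, the theorem follows.

\begin{thebibliography}{99}

\bibitem{CaH} Caporaso L., Harris J., \textit{Counting plane curves of any genus}, Invent. Math. 131 (1998), 345--392.

\bibitem{Ch} Chen X., \textit{On algebraic hyperbolicity of log varieties}, Commun. Contemp. Math. 6 (2004), 513--559.

\bibitem{CRY} Chen X., Riedl E., Yeong W., \textit{Algebraic hyperbolicity of complements of generic hypersurfaces in projective spaces}, arXiv:2208.07401.

\bibitem{Cle} Clemens H., \textit{Curves on generic hypersurfaces}, Ann. Sci. \'Ec. Norm. Sup. 19 (1986), 629--636.

\bibitem{CoH} Coleff N., Herrera M., \textit{Les courants r\'esiduels associ\'es \`a une forme m\'eromorphe}, Lecture Notes in Math. 633, Springer, 1978.

\bibitem{CHLX} Cui T., Hou L., Liu J., Xie S.-Y., \textit{A symmetry method for key vanishing lemmas and the 2-jet Riemann--Roch thresholds}, arXiv:2606.19155.

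\bibitem{De} Demailly J.-P., \textit{Holomorphic Morse inequalities and the Green--Griffiths--Lang conjecture}, Pure Appl. Math. Q. 7 (2011), 1165--1207.

\bibitem{DEG} Demailly J.-P., El Goul J., \textit{Hyperbolicity of generic surfaces of high degree in projective 3-space}, Amer. J. Math. 122 (2000), 515--546.

\bibitem{DZ} Dethloff G., Zaidenberg M., \textit{Plane curves with hyperbolic and C-hyperbolic complements}, Ann. Sci. \'Ec. Norm. Sup. 29 (1996), 749--778.

\bibitem{DS} Dickenstein A., Sessa C., \textit{Canonical representatives in moderate cohomology}, Invent. Math. 80 (1985), 417--434.

\bibitem{Ein} Ein L., \textit{Subvarieties of generic complete intersections}, Invent. Math. 94 (1988), 163--169.

\bibitem{EG} El Goul J., \textit{Logarithmic jets and hyperbolicity}, Osaka J. Math. 40 (2003), 469--491.

\bibitem{Fa} Faltings G., \textit{Diophantine approximation on abelian varieties}, Ann. of Math. 133 (1991), 549--576.

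\bibitem{GP} Grauert H., Peternell U., \textit{Hyperbolicity of the complement of plane curves}, Manuscripta Math. 50 (1985), 429--441.

\bibitem{Gr} Greenberg M., \textit{Schemata over local rings}, Ann. of Math. 73 (1961), 624--648.

\bibitem{GHX1} Guo B., Hou L., Xie S.-Y., \textit{Entire curves on surfaces of log general type}, arXiv:2612.24584.

\bibitem{GHX2} Guo B., Hou L., Xie S.-Y., \textit{A sharp second main theorem for entire curves on surfaces}, arXiv:2612.40979.

\bibitem{GHX3} Guo B., Hou L., Xie S.-Y., \textit{Kobayashi hyperbolicity conjecture}, arXiv:2612.13488.

\bibitem{Ha} Harris J., \textit{On the Severi problem}, Invent. Math. 84 (1986), 445--461.

\bibitem{HHMX} Hou L., Huynh D.~T., Merker J., Xie S.-Y., \textit{Vanishing of invariant 2-jet differentials and improved hyperbolicity degree bounds in dimension two}, arXiv:2603.14881.

\bibitem{HWX} Hou L., Wang P., Xie S.-Y., \textit{Invariant two-jets and effective hyperbolicity for complements of two plane curves}, arXiv:2608.22714.

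\bibitem{Ko98} Kobayashi S., \textit{Hyperbolic complex spaces}, Grundlehren Math. Wiss. 318, Springer, 1998.

\bibitem{Mi} Milnor J., \textit{Singular points of complex hypersurfaces}, Ann. of Math. Studies 61, Princeton, 1968.

\bibitem{OAI} OpenAI, preprint on Vojta's conjecture (2026), \S\S13--14; reference [115] of \cite{GHX1}.

\bibitem{PR} Pacienza G., Rousseau E., \textit{On the logarithmic Kobayashi conjecture}, J. Reine Angew. Math. 611 (2007), 221--235.

\bibitem{Pa} Passare M., \textit{Residues, currents, and their relation to ideals of holomorphic functions}, Math. Scand. 62 (1988), 75--152.

\bibitem{Ph} Philippon P., \textit{Lemmes de z\'eros dans les groupes alg\'ebriques commutatifs}, Bull. Soc. Math. France 114 (1986), 355--383.

\bibitem{Rou} Rousseau E., \textit{Logarithmic vector fields and hyperbolicity}, Nagoya Math. J. 195 (2009), 21--40.

\bibitem{Voi} Voisin C., \textit{On a conjecture of Clemens on rational curves on hypersurfaces}, J. Diff. Geom. 44 (1996), 200--213.

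\bibitem{XZ} Xie S.-Y., Zhao S., \textit{Kobayashi hyperbolicity of general surfaces via the Poincar\'e problem}, arXiv:2609.06644.

\bibitem{Xu} Xu G., \textit{On the complement of a generic curve in the projective plane}, Amer. J. Math. 118 (1996), 611--620.

\bibitem{Za} Zaidenberg M., \textit{On hyperbolic embedding of complements of divisors and the limiting behavior of the Kobayashi--Royden metric}, Math. USSR Sb. 55 (1986), 55--70.

\end{thebibliography}
\end{document}
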